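\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\FF{\mathcal F}
\def\VV{\mathcal V}
\def\LL{\mathcal L}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fj{\mathfrak j}
\def\wO{\widetilde\Omega}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}

\title[The Hartogs phenomenon in varieties with several ends]{The Hartogs phenomenon in almost homogeneous varieties with several ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Hartogs extension phenomenon in an arbitrary noncompact spherical variety in terms of its colored fan, with no assumption on the number of ends. This follows from an algebraic criterion for all normal almost homogeneous varieties of reductive groups, which follows in turn from a foliation criterion valid for any connected complex Lie group. For unipotent groups no algebraic criterion exists: we construct an almost homogeneous $\CC^3$-variety that admits the Hartogs phenomenon, while one of its conjugates under $\Aut(\CC)$ does not.
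\end{abstract}

\maketitle

\section{Introduction}

Hartogs proved that holomorphic functions of $n>1$ variables have no compact singularities: if $K$ is a compact subset of a domain $W\subset\CC^n$ and $W\setminus K$ is connected, then every holomorphic function on $W\setminus K$ extends to $W$. One may ask which complex spaces share this property.

\begin{definition}
A noncompact connected complex space $X$ admits the Hartogs phenomenon if the restriction $\OO(W)\to\OO(W\setminus K)$ is bijective whenever $K$ is a compact subset of a domain $W\subset X$ and $W\setminus K$ is connected.
\end{definition}

Stein manifolds of dimension at least two have this property \cite{Serre}, and so do $(n-1)$-complete normal spaces \cite{CR,MP}. For toric varieties, Feklistov and Shchuplev \cite{FS} proved a conjecture of Marciniak \cite{Mar}: the phenomenon holds if some component of the complement of the fan has the whole space as its convex hull. They showed that this condition is necessary when the complement is connected. Feklistov then gave a weight criterion for almost homogeneous varieties of reductive groups and a colored fan criterion for spherical varieties \cite{F1}. Later he treated nonzero irregularity and semiabelian groups \cite{F2}.

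All these criteria concern varieties with one end, and they rest on the group $H^1_c(X,\OO)$. With several ends this group no longer decides the question, as $\CC^2\setminus\{0\}$ shows. To our knowledge, no necessary and sufficient condition was known in that case, even for toric varieties. The purpose of this paper is to find one, and to see how far the assumption on the group can be relaxed.

Let a connected complex Lie group $G$ act holomorphically on a connected normal compact complex space $X'$, with an open orbit $\Omega=G\cdot o\cong G/H$. Let $Z\subset X'$ be a nonempty proper $G$-stable analytic subset, and put
$$X:=X'\setminus Z.$$
The connected components $Z_1,\dots,Z_b$ of $Z$ correspond to the ends of $X$. By Sumihiro's theorem \cite{Sum}, every noncompact normal almost homogeneous variety of a linear algebraic group is of this form.

\begin{definition}\label{defint}
Let $p\colon\wO\to\Omega$ be a connected covering, and let $\FF$ be a nonsingular holomorphic foliation of codimension $d\geq1$ on $\wO$. We call $\FF$ integrable at $Z_i$ if there are a connected open neighbourhood $U$ of $Z_i$ in $X'$, a component $\widetilde U$ of $p^{-1}(U\cap\Omega)$, and a holomorphic map $\Phi\colon U\to\CC^d$ of generic rank $d$, such that $\Phi\circ p$ is constant on the leaves of $\FF|_{\widetilde U}$.
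\end{definition}

We take $\wO=G/H^0$, where $H^0$ is the identity component of $H$. Each complex Lie subalgebra $\fj$ with $\fh\subset\fj\subsetneq\fg$ defines a $G$-invariant foliation $\FF_{\fj}$ on $\wO$. Our first result reduces the problem to separate conditions at the ends.

\begin{theorem}\label{thLie}
The space $X$ does not admit the Hartogs phenomenon if and only if, for some subalgebra $\fh\subset\fj\subsetneq\fg$, the foliation $\FF_{\fj}$ is integrable at every $Z_i$.
\end{theorem}

Now suppose that $G$, $X'$, $Z$ and the action are algebraic, and that the largest connected linear subgroup $G_{\rm aff}$ of $G$ is reductive. This includes reductive groups and semiabelian varieties. Let $\pi\colon\widetilde X'\to X'$ be the normalization of $X'$ in the field $\CC(\wO)$. It is the quotient map by the finite group $\Gamma=H/H^0$. For a connected component $\alpha$ of $\pi^{-1}(Z)$, with stabilizer $\Gamma_\alpha\subset\Gamma$, put
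$$R_\alpha:=\{u\in\CC[\wO]^{\Gamma_\alpha}\mid u\text{ is regular at every point of }\alpha\}\subset\CC[G].$$
For a subgroup $J\subset G$, let $R_\alpha^J$ consist of the elements of $R_\alpha$ invariant under right translations by $J$.

\begin{theorem}\label{thAlg}
Let $G_{\rm aff}$ be reductive. Then $X$ does not admit the Hartogs phenomenon if and only if there is a connected algebraic subgroup $J$ with $H^0\subset J\subsetneq G$ such that each $\pi^{-1}(Z_i)$ has a connected component $\alpha$ with $\trdeg_\CC R_\alpha^J=\dim G/J$.
\end{theorem}

Let $B$ be a Borel subgroup of $G_{\rm aff}$. Let $Y_i$ be the complement in $X'$ of the $G$-stable prime divisors that do not meet $Z_i$. We deduce a weight criterion.

\begin{theorem}\label{thWeight}
Let $G_{\rm aff}$ be reductive, and let every $\pi^{-1}(Z_i)$ be connected (for instance, let $H$ be connected). Then $X$ does not admit the Hartogs phenomenon if and only if there are nonconstant $B$-eigenvectors $u_i\in\CC[Y_i]$ and an integer $r\geq1$ such that
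$$u_i^{\,r}u_j\in\CC[Y_i]\qquad\text{for all } i,j=1,\dots,b.$$
\end{theorem}

For $b=1$ this is the weight criterion of \cite[Theorem 1.2]{F1}. It is stated there without a connectedness assumption, but Section \ref{exdisc} shows that one is needed. The assumption always holds for spherical varieties, so the results of \cite{F1} on these are unaffected.

Let $G$ be reductive, and let $X_\Sigma$ be a noncompact spherical variety with open orbit $\Omega$ and colored fan $\Sigma$. Let $M$ be the weight lattice, $N$ its dual, and $\VV\subset N_\RR$ the valuation cone. Let $a_D\in N$ be the point defined by a $B$-stable prime divisor $D\in\mathcal B(\Omega)$. For the connected components $W_1,\dots,W_b$ of $\VV\setminus|\Sigma|$, put
$$C_i:=\RR_{\geq0}\big\langle\overline{W_i}\cup\{a_D\mid D\in\mathcal B(\Omega)\}\big\rangle.$$
Write $\lin C:=C\cap(-C)$ for a convex cone $C$, and define subspaces of $N_\RR$ by
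$$L_0:=0,\qquad L_{k+1}:=\sum_{i=1}^b\lin(C_i+L_k).$$
This sequence increases and is constant for $k\geq\operatorname{rk}N$. Denote its limit by $L(\Sigma)$. Our main result is the following.

\begin{theorem}\label{thSph}
A noncompact spherical variety $X_\Sigma$ admits the Hartogs phenomenon if and only if $L(\Sigma)=N_\RR$. Equivalently, it does not admit the phenomenon if and only if there is a proper subspace $L\subset N_\RR$ such that all the cones $C_i$ have strictly convex images in $N_\RR/L$.
\end{theorem}

If $b=1$, then $L(\Sigma)=\lin C_1$, and we recover the condition $C_1=N_\RR$ of \cite[Theorem 1.3]{F1}. For $b>1$ the phenomenon can hold although $C_i\neq N_\RR$ for every $i$ (Section \ref{extoric}).

One would like an algebraic criterion for every algebraic group. This is impossible. The condition in Theorem \ref{thAlg} is preserved when the varieties and the group are conjugated by a field automorphism of $\CC$, but for unipotent groups the Hartogs phenomenon is not.

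\begin{theorem}\label{thUni}
There are a smooth quasi-projective threefold $X$ with one end, almost homogeneous under the additive group $\CC^3$, and a field automorphism $\sigma$ of $\CC$, such that $X$ admits the Hartogs phenomenon and the conjugate variety $X^\sigma$ does not.
\end{theorem}

The proof uses theorems of Ueda \cite{Ueda} and Koike \cite{Ko1} on neighbourhoods of a nodal rational curve.

\section{A criterion in terms of functions near the ends}

No group acts in this section. We let $X'$ be a connected normal compact complex space of dimension $n\geq 1$, let $Z=Z_1\sqcup\dots\sqcup Z_b$ be a nonempty nowhere dense analytic subset with its connected components, and put $X=X'\setminus Z$. Recall that a connected normal space stays connected when a nowhere dense analytic subset is removed.

The next statement and its proof are essentially in \cite[Section 3]{F2}. The finiteness argument goes back to Andreotti and Hill \cite{AH}.

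\begin{proposition}\label{propnbhd}
The space $X$ admits the Hartogs phenomenon if and only if $\OO(U)=\CC$ for every connected open neighbourhood $U$ of $Z$ in $X'$.
\end{proposition}

\begin{proof}
Suppose that $X$ admits the phenomenon, and let $f\in\OO(U)$. The set $K=X'\setminus U$ is compact in $X$, and $X\setminus K=U\setminus Z$ is connected. So $f$ extends to $X\cup U=X'$ and is constant.

Conversely, let $K\subset W\subset X$ be as in Definition 1. The open sets $W$ and $X'\setminus K$ cover the connected space $X'$, and their intersection is nonempty and connected. Hence $X'\setminus K$ is connected, and $\OO(X'\setminus K)=\CC$ by assumption. Put $A=\OO(W)$ and $A'=\OO(W\setminus K)$. By the identity theorem, $A\subset A'$ are integral domains. The Mayer--Vietoris sequence embeds $A'/A$ into $H^1(X',\OO)$, so $\dim A'/A<\infty$.

If $\dim A<\infty$, then $A'$ is a finite-dimensional domain, and $A'=\CC=A$. Otherwise some nonzero $a\in A$ annihilates the $A$-module $A'/A$. Then every $f\in A'$ extends to the meromorphic function $(af)/a$ on $W$. This function is integral over $A$, because $A'$ is a finite $A$-module. As $W$ is normal, $f\in A$.
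\end{proof}

The difficulty with several ends is that $U$ must be connected. Functions given near different ends have to be replaced by others that are analytic continuations of each other. The next lemma does this by gluing local leaf spaces along an arc. Here $\Omega\subset X$ is any smooth open set whose complement in $X'$ is analytic and nowhere dense. Definition \ref{defint} applies to it without change.

\begin{lemma}\label{lemglue}
If a foliation $\FF$ of codimension $d\geq1$ on a connected covering $p\colon\wO\to\Omega$ is integrable at every $Z_i$, then $X$ does not admit the Hartogs phenomenon.
\end{lemma}

\begin{proof}
A Riemann surface never admits the phenomenon, so let $n\geq2$. Let $U_i$, $\widetilde U_i$, $\Phi_i$ be as in Definition \ref{defint}. Since $U_i\cap\Omega$ is connected, $\widetilde U_i$ covers it. The map $\Phi_i$ is constant on the compact connected analytic set $Z_i$, and we may assume that $\Phi_i(Z_i)=0$.

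\emph{Step 1: a short arc through each $Z_i$.}
Let $\Theta\subset U_i$ be a nowhere dense analytic set containing $U_i\setminus\Omega$, $\Phi_i^{-1}(0)$ and the critical points of $\Phi_i$. Through a point of $Z_i$ take an irreducible curve germ not contained in $\Theta$. Its normalization is an injective holomorphic map $\delta$ from a disc to $U_i$ with $\delta(0)\in Z_i$ and $\delta^{-1}(\Theta)=\{0\}$. Write $\Phi_i(\delta(z))=z^\nu w(z)$ with $w(0)\neq0$. For small real $s$ put
$$z(s)=\begin{cases}s^{1/\nu},&s\geq0,\\ e^{\pi\sqrt{-1}/\nu}|s|^{1/\nu},&s\leq0,\end{cases}\qquad c_i(s)=\delta(z(s)).$$
Then $\Phi_i(c_i(s))=s\,w(z(s))$. For $s\neq0$ its derivative is $w(z)+zw'(z)/\nu$, which tends to $w(0)$ as $s\to0$. Choose $\varepsilon>0$ so small that each $\Phi_i\circ c_i$ is a $C^1$ embedding of $[-2\varepsilon,2\varepsilon]$ and the arcs $c_i([-2\varepsilon,2\varepsilon])$ are pairwise disjoint.

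\emph{Step 2: one arc through all the $Z_i$.}
Lift the germs of $c_i$ at $s=\pm\varepsilon$ to $\widetilde U_i$. The lifts are smooth. They are not tangent to $\FF$, because $\Phi_i\circ c_i$ is an immersion. For $i<b$, join the lift of $c_i(\varepsilon)$ to the lift of $c_{i+1}(-\varepsilon)$ by a smooth path in $\wO$ that agrees with these germs near its endpoints.

Tangency to $\FF$ is a condition of real codimension $2d\geq2$, and $\dim_\RR\Omega\geq4$. By general position we may therefore assume the following. The joining paths are nowhere tangent to $\FF$. Their projections, together with the arcs $c_i|_{[-\varepsilon,\varepsilon]}$, form an injective path $c\colon I\to X'$, where $I$ is a compact interval. This path meets $Z$ only at the points $c_i(0)$.

Divide $I$ into intervals $I_k=[t_{k-1},t_k]$, $1\leq k\leq m$, of two kinds, each with a holomorphic map $\Psi_k$ from a neighbourhood of $c(I_k)$ to $\CC^d$.
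\begin{itemize}
\item $c|_{I_k}$ is one of the arcs $c_i|_{[-\varepsilon,\varepsilon]}$, and $\Psi_k=\Phi_i$.
\item $c|_{I_k}$ is a short piece of a joining path, and $\Psi_k\circ p$ is a submersion defining $\FF$ near its lift.
\end{itemize}
If the pieces of the second kind are short enough, then each $a_k:=\Psi_k\circ c$ is a $C^1$ embedding of a neighbourhood of $I_k$ in $I$. Near $c(t_k)$, for $0<k<m$, the maps $\Psi_k$ and $\Psi_{k+1}$ are submersions defining the same foliation. So there $\Psi_{k+1}=\psi_k\circ\Psi_k$ for a biholomorphic germ $\psi_k$ at $a_k(t_k)$.

\emph{Step 3: gluing the leaf spaces.}
Regard $\Psi_k$ as a map into its own copy $E_k$ of $\CC^d$. Choose small open balls $D_k\subset E_k$ centred at $a_k(t_k)$, such that $\psi_k$ is biholomorphic near $\overline{D_k}$ and $\psi_k(\overline{D_k})\cap\overline{D_{k+1}}=\emptyset$. We have $\psi_k\circ a_k=a_{k+1}$ near $t_k$, and $a_k$, $a_{k+1}$ are injective. So for small enough $D_k$,
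\begin{equation}\label{eqsep}
x\in\overline{D_k}\cap a_k(I_k)\ \text{ and }\ \psi_k(x)\in a_{k+1}(I_{k+1})\quad\Longrightarrow\quad x=a_k(t_k).
\end{equation}
Glue the $E_k$ by identifying $D_k$ with $\psi_k(D_k)$. The result is a complex manifold $E$, which need not be Hausdorff. By \eqref{eqsep}, the maps $a_k|_{I_k}$ glue to an injective $C^1$ immersion $a\colon I\to E$.

The diagonal $\Delta\subset E\times E$ is closed in the open set $\bigcup_kE_k\times E_k$, so $\overline\Delta\setminus\Delta$ is closed. Up to order, its points are the pairs $(x,\psi_k(x))$ with $x\in\partial D_k$. By \eqref{eqsep} it misses the compact set $a(I)\times a(I)$. By the tube lemma it misses $E_0\times E_0$ for some open $E_0\supset a(I)$. Thus $E_0$ is Hausdorff.

A totally real $C^1$ submanifold of a complex manifold has a Stein neighbourhood (\cite{HW}; see \cite[Section 3.5]{For}). Applying this to a slight prolongation of the arc $a(I)$, we find a nonconstant holomorphic function $h$ on a connected neighbourhood of $a(I)$ in $E_0$.

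\emph{Step 4: the function.}
The function $h\circ\Psi_k$ is holomorphic near $c(I_k)$. If $\Psi_k=\Phi_i$, it is also holomorphic near $Z_i$, since $\Phi_i(Z_i)=0\in a_k(I_k)$. The functions $h\circ\Psi_k$ and $h\circ\Psi_{k+1}$ have the same germ at $c(t_k)$. As $c$ is injective, these germs define a section of $\OO_{X'}$ over the compact connected set $Z\cup c(I)$. The section extends to a connected open neighbourhood \cite[Theorem II.9.5]{Bre}. It is nonconstant, because $\Psi_k$ has generic rank $d$. Now apply Proposition \ref{propnbhd}.
\end{proof}

\section{Almost homogeneous $G$-varieties}

We return to the setting of Theorem \ref{thLie}. The complement of $\Omega$ in $X'$ is a nowhere dense analytic set \cite[Section 1.7]{Akh}, and it contains $Z$. A subalgebra $\fj\supset\fh$ is stable under $\operatorname{Ad}H^0$. So the translates of $\fj/\fh$ form an integrable distribution on $\wO=G/H^0$, and this defines $\FF_\fj$. For $\xi\in\fg$ let $\xi^\ell$ be the corresponding left-invariant holomorphic vector field on $G$. A function on an open subset of $\wO$ is constant on the leaves of $\FF_\fj$ exactly when its pull-back to $G$ is killed by all $\xi^\ell$ with $\xi\in\fj$.

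\begin{lemma}\label{lemrank}
Let $D\subset G$ be a domain, and let $\mathcal A\subset\OO(D)$ be a subspace stable under right-invariant vector fields. Then $\fj=\{\xi\in\fg\mid\xi^\ell\mathcal A=0\}$ is a subalgebra, and at every point of $D$ the differentials of the elements of $\mathcal A$ span a space of dimension $\dim\fg/\fj$.
\end{lemma}

\begin{proof}
The first claim is clear. Suppose that $(\xi^\ell\varphi)(g)=0$ for some $g\in D$ and all $\varphi\in\mathcal A$. Right-invariant fields commute with $\xi^\ell$ and preserve $\mathcal A$. So every $\xi^\ell\varphi$ vanishes to infinite order at $g$, and $\xi\in\fj$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLie}]
The condition is sufficient by Lemma \ref{lemglue}. Conversely, suppose that the phenomenon fails. By Proposition \ref{propnbhd}, $\OO(U)\neq\CC$ for some connected open $U\supset Z$. Choose a component $\widetilde U$ of $p^{-1}(U\cap\Omega)$. Its preimage $D\subset G$ is connected, since $H^0$ is.

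The Lie algebra $\fg$ acts on $\OO(U)$ by derivations. So the space $\mathcal A$ of functions $g\mapsto\varphi(g\cdot o)$ on $D$, with $\varphi\in\OO(U)$, is stable under right-invariant fields. The subalgebra $\fj$ of Lemma \ref{lemrank} contains $\fh$, and $d=\dim\fg/\fj\geq1$. By that lemma, some $\varphi_1,\dots,\varphi_d\in\OO(U)$ have independent differentials at a point of $U\cap\Omega$. The map $(\varphi_1,\dots,\varphi_d)$ shows that $\FF_\fj$ is integrable at every $Z_i$.
\end{proof}

\section{$K$-finite functions and the algebraic criterion}

In this section and the next, the data are algebraic and $G_{\rm aff}$ is reductive. From now on $K$ denotes a maximal compact subgroup of $G$. It is connected, contains a compact real form of $G_{\rm aff}$, and maps onto the abelian variety $G/G_{\rm aff}$. Hence $\fg=\mathfrak k+\sqrt{-1}\,\mathfrak k$. As in \cite{F1}, we approximate holomorphic functions by $K$-finite ones. These extend to $\wO$, though not always to $\Omega$.

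The actions of $G$ and $\Gamma$ on $\wO$ extend to commuting actions on $\widetilde X'$. Let $U$ be a connected open neighbourhood of $Z_i$, and let $\widehat U$ be a component of $\pi^{-1}(U)$. Then $\widehat U$ maps onto $U$, so it contains a component $\alpha$ of $\pi^{-1}(Z_i)$. By normality, $\widehat U\cap\wO$ is a component of $p^{-1}(U\cap\Omega)$, and every component arises in this way.

\begin{lemma}\label{lemfinite}
If $\varphi$ belongs to a finite-dimensional $\fg$-stable subspace $V\subset\OO(U)$, then $\varphi\circ\pi|_{\widehat U}$ is the restriction of an element of $R_\alpha$.
\end{lemma}

\begin{proof}
Let $Z_i^{(m)}$ be the $m$-th infinitesimal neighbourhood of $Z_i$. It is a complete $G$-scheme, so by GAGA the space $H^0(Z_i^{(m)},\OO)$ is a finite-dimensional rational $G$-module. The restriction maps $V\to H^0(Z_i^{(m)},\OO)$ commute with $\fg$. Their kernels decrease and have zero intersection, so they are injective for large $m$. Thus the action of $\fg$ on $V$ comes from a rational representation of $G$.

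Let $D\subset G$ be the preimage of $\widehat U\cap\wO$, which is a domain. Define $e\colon D\to V^*$ by $e(g)(\varphi)=\varphi(g\cdot o)$. The map $g\mapsto g^{-1}e(g)$ is killed by the right-invariant fields, so it is a constant $e_0\in V^*$. Hence $\varphi(g\cdot o)=\langle ge_0,\varphi\rangle$ on $D$.

The right-hand side is a regular function on $G$. It is killed by $\xi^\ell$ for $\xi\in\fh$, first on $D$ and hence everywhere. So it defines $u\in\CC[\wO]$. On $\widehat U\cap\wO$ we have $u=\varphi\circ\pi$. Therefore $u$ has no poles in $\widehat U$, and it is regular along $\alpha$ by normality. Finally, $\Gamma_\alpha$ preserves $\widehat U$ and $\varphi\circ\pi$, so it fixes $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thAlg}]
Suppose that $J$ exists. Put $d=\dim G/J$ and $\fj=\operatorname{Lie}J$. Fix $i$, and choose algebraically independent $u_1,\dots,u_d\in R_\alpha^J$ for the given $\alpha$ over $Z_i$. If $U$ is small, the component $\widehat U\supset\alpha$ contains no other component of $\pi^{-1}(Z_i)$, and the $u_k$ are regular on it. Then $U=\widehat U/\Gamma_\alpha$, so $(u_1,\dots,u_d)$ descends to a map $U\to\CC^d$ of generic rank $d$. Thus $\FF_\fj$ is integrable at every $Z_i$, and Theorem \ref{thLie} applies.

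Conversely, suppose that the phenomenon fails. Take $\fj$ from Theorem \ref{thLie}, and put $d=\dim\fg/\fj$. Fix $i$, and take $U$, $\widetilde U$, $\Phi$ as in Definition \ref{defint}. The set $\bigcap_{k\in K}kU$ is open, since $K$ is compact. Replacing $U$ by the component of this set that contains $Z_i$, and shrinking $\widetilde U$ accordingly, we may assume that $U$ is $K$-stable. Then $\widetilde U$ is $K$-stable too, since $K$ is connected. Write $\widetilde U=\widehat U\cap\wO$, and let $\alpha\subset\widehat U$ be a component of $\pi^{-1}(Z_i)$.

The functions $\varphi\in\OO(U)$ such that $\varphi\circ p$ is constant on the leaves of $\FF_\fj|_{\widetilde U}$ form a closed $K$-stable subspace of the Fr\'echet space $\OO(U)$. The $K$-finite vectors are dense in any continuous Fr\'echet representation of $K$ \cite[Section 5.1]{Akh}. Approximating the components of $\Phi$, we find $d$ vectors in this subspace that are $K$-finite and have independent differentials at some point. A finite-dimensional $K$-stable complex subspace is $\fg$-stable. So Lemma \ref{lemfinite} gives algebraically independent $u_1,\dots,u_d\in R_\alpha$, killed by $\xi^\ell$ for all $\xi\in\fj$.

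Let $J$ be the identity component of the algebraic group of right translations that fix $u_1,\dots,u_d$. Its Lie algebra contains $\fj$ and has codimension at least $d$, so it equals $\fj$. Hence $J$ does not depend on $i$, and $H^0\subset J\subsetneq G$. Finally, $d\leq\trdeg R_\alpha^J\leq\dim G/J=d$.
\end{proof}

\begin{corollary}\label{corone}
If $X$ has one end and $\alpha$ is any component of $\pi^{-1}(Z)$, then $X$ admits the Hartogs phenomenon if and only if $R_\alpha=\CC$.
\end{corollary}

\begin{proof}
The group $\Gamma$ permutes the components of $\pi^{-1}(Z)$ transitively. So if $R_\alpha=\CC$, no subgroup $J$ as in Theorem \ref{thAlg} exists. A nonconstant element of $R_\alpha$, on the other hand, descends to a connected neighbourhood of $Z$, and Proposition \ref{propnbhd} applies.
\end{proof}

\section{Weight criterion for the Hartogs phenomenon}

A function $u\in\CC[\Omega]$ can have poles only along $G$-stable prime divisors of $X'$, and there are finitely many of these. By normality, $u$ is regular along $Z_i$ exactly when $u\in\CC[Y_i]$. In particular, if $\alpha=\pi^{-1}(Z_i)$ is connected, then $\Gamma_\alpha=\Gamma$ and $R_\alpha=\CC[Y_i]$.

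\begin{proof}[Proof of Theorem \ref{thWeight}]
Suppose that the $u_i$ exist. Let $F=\CC(u_1,\dots,u_b)$ and $d=\trdeg F\geq1$. For each $i$, the field $F$ is generated by $u_i$ and the $u_i^{\,r}u_j$, and these functions are regular along $Z_i$. Choose among them a transcendence basis $\Phi_i$ of $F$. On a dense Zariski open subset of $\Omega$, all the $\Phi_i$ are submersions to $\CC^d$ defining the same foliation. This foliation is integrable at every $Z_i$. Lemma \ref{lemglue}, applied to the trivial covering, shows that the phenomenon fails.

Conversely, let $J$ be as in Theorem \ref{thAlg}. Put $F=\CC(\Omega)\cap\CC(G)^J$ and $A_i=F\cap\CC[Y_i]$. Both are $G$-stable. Since $\trdeg A_i=\dim G/J$, every $\varphi\in F$ is algebraic over $A_i$. So $a\varphi$ is integral over $A_i$ for some nonzero $a\in A_i$. As $Y_i$ is normal, $a\varphi\in A_i$. Thus $F$ is the fraction field of $A_i$, for every $i$.

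Let $\mathcal D_i$ be the set of $G$-stable prime divisors that meet $Z_i$ and along which some element of $F$ has a pole. Writing such an element as a fraction, we see that each $D\in\mathcal D_i$ lies in the zero set of a nonzero element of $A_i$. Some nonzero element of $A_i$ also vanishes on $Z_i$, because $A_i\neq\CC$ and its elements are constant on $Z_i$. Taking a product, we see that the ideal
$$\{u\in A_i\mid u\text{ vanishes on }Z_i\text{ and on every }D\in\mathcal D_i\}$$
is nonzero. It is a rational $G$-module, so it contains a $B$-eigenvector $u_i$, which is nonconstant. The poles of $u_j\in F\cap\CC[\Omega]$ in $Y_i$ lie on divisors from $\mathcal D_i$. Hence $u_i^{\,r}u_j\in\CC[Y_i]$ for large $r$.
\end{proof}

\section{Convex geometric criterion for spherical varieties}

Let $G$ be reductive and let $X=X_\Sigma$ be spherical. Choose a normal equivariant completion $X'$, with colored fan $\Sigma'\supset\Sigma$. We use the following facts from the Luna--Vust theory \cite{Knop,Tim}. We omit the colors from the notation for a colored cone, and write $\sigma^\circ$ for the relative interior of $\sigma$.

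\begin{enumerate}
\item For $\lambda\in M$, the $B$-eigenvectors of weight $\lambda$ in $\CC(\Omega)$ are the multiples of one function $f_\lambda$. It is regular on $\Omega$ exactly when $\langle a_D,\lambda\rangle\geq0$ for all $D\in\mathcal B(\Omega)$.
\item A $G$-invariant $\mathbb Q$-valued valuation $v$ is determined by the numbers $\langle v,\lambda\rangle=v(f_\lambda)$. These valuations are the rational points of the rational polyhedral cone $\VV$.
\item The $G$-orbits $O_\sigma\subset X'$ correspond to the colored cones $\sigma\in\Sigma'$. We have $O_\sigma\subset\overline{O_\tau}$ exactly when $\tau$ is a colored face of $\sigma$.
\item The sets $\sigma^\circ\cap\VV$, $\sigma\in\Sigma'$, are nonempty and partition $\VV$. The centre on $X'$ of a rational point of $\sigma^\circ\cap\VV$ is $\overline{O_\sigma}$.
\end{enumerate}

\begin{lemma}\label{lemconn}
Each $\pi^{-1}(Z_i)$ is connected.
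\end{lemma}

\begin{proof}
The variety $\widetilde X'$ is spherical, so the facts above apply to it. An element of $\Gamma$ commutes with $G$, so it multiplies each $B$-eigenvector in $\CC(\wO)$ by a scalar. By (2) it fixes every $G$-invariant valuation, and by (4) it preserves every orbit closure. So $\Gamma$ preserves each component of $\pi^{-1}(Z_i)$. Since it permutes these components transitively, there is only one.
\end{proof}

\begin{lemma}\label{lemcones}
The connected components of $\VV\setminus|\Sigma|$ are the sets
$$W_i=\bigcup_{O_\sigma\subset Z_i}\sigma^\circ\cap\VV,\qquad i=1,\dots,b.$$
The cones $C_i$ are rational polyhedral, and $f_\lambda\in\CC[Y_i]$ if and only if $\lambda$ lies in the dual cone $C_i^\vee$.
\end{lemma}

\begin{proof}
The set $\sigma\cap\VV$ is the closure of the convex set $\sigma^\circ\cap\VV$. It is also the union of the sets $\tau^\circ\cap\VV$ over the colored faces $\tau$ of $\sigma$. So by (4) the $W_i$ partition $\VV\setminus|\Sigma|$.

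As $Z_i$ is closed, the cones $\sigma$ with $O_\sigma\not\subset Z_i$ form a family closed under taking colored faces. Hence $\VV\setminus W_i$ is closed. As $Z_i$ is connected, any two of its orbits are linked by a chain of orbits of $Z_i$ in which one of any two neighbours lies in the closure of the other. If $\tau$ is a colored face of $\sigma$, then $(\tau^\circ\cup\sigma^\circ)\cap\VV$ is connected. So $W_i$ is connected, and it is a component. Its closure is the union of the cones $\sigma\cap\VV$ with $O_\sigma\subset Z_i$. Therefore $C_i$ is rational polyhedral.

Let $f_\lambda\in\CC[Y_i]$. By (1), $\lambda$ is nonnegative on the points $a_D$. Every rational $v\in W_i$ has its centre in $Z_i$, so $\langle v,\lambda\rangle\geq0$. Such $v$ are dense in $\overline{W_i}$, and hence $\lambda\in C_i^\vee$.

Conversely, let $\lambda\in C_i^\vee$. Then $f_\lambda\in\CC[\Omega]$. A $G$-stable prime divisor $D=\overline{O_\tau}$ that meets $Z_i$ contains an orbit $O_\sigma\subset Z_i$. Its valuation lies in $\tau\cap\VV\subset\sigma\cap\VV\subset C_i$. So $f_\lambda$ has no pole along $D$, and $f_\lambda\in\CC[Y_i]$.
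\end{proof}

\begin{proof}[Proof of Theorem \ref{thSph}]
By Theorem \ref{thWeight} and the two lemmas, the phenomenon fails exactly when condition (a) below holds. We show that (a), (b) and (c) are equivalent.
\begin{itemize}
\item[(a)] There are nonzero $\lambda_i\in M\cap C_i^\vee$ and $r\geq1$ with $r\lambda_i+\lambda_j\in C_i^\vee$ for all $i,j$.
\item[(b)] There is a proper subspace $L\subset N_\RR$ with $\lin(C_i+L)=L$ for all $i$.
\item[(c)] $L(\Sigma)\neq N_\RR$.
\end{itemize}

Assume (a), and put $L=\bigcap_j\ker\lambda_j$. The forms $\lambda_i$ and $r\lambda_i+\lambda_j$ are nonnegative on $C_i+L$, so they vanish on $\lin(C_i+L)$. Then every $\lambda_j$ vanishes there, which gives (b).

Assume (b). By induction $L_k\subset L$ for all $k$, which gives (c).

Assume (c), and put $L=L(\Sigma)$. This subspace is rational, and $\lin(C_i+L)=L$ for all $i$. So the dual cone $(C_i+L)^\vee=C_i^\vee\cap L^\perp$ has nonempty interior in $L^\perp\neq0$. Choose a nonzero $\lambda_i\in M$ in this interior. All the $\lambda_j$ lie in $L^\perp$, so (a) holds for large $r$.
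\end{proof}

\subsection{Horospherical and toric varieties}

Suppose that $H$ contains the unipotent radical of the Borel subgroup opposite to $B$. Let $\Pi$ be the set of simple roots that are not roots of the Levi subgroup of the parabolic group $N_G(H)$. Then $\VV=N_\RR$, and the points $a_D$ are the restrictions $\beta^\vee|_M$ for $\beta\in\Pi$ \cite[Section 28.1]{Tim}. For a toric variety $\Pi$ is empty.

\begin{corollary}
Let $X_\Sigma$ be a noncompact horospherical variety, and let $W_1,\dots,W_b$ be the components of $N_\RR\setminus|\Sigma|$. Then $X_\Sigma$ admits the Hartogs phenomenon if and only if there is no proper subspace of $N_\RR$ modulo which all the cones $\RR_{\geq0}\langle\overline{W_i}\cup\{\beta^\vee|_M\mid\beta\in\Pi\}\rangle$ are strictly convex.
\end{corollary}

\section{Examples}

\subsection{Toric threefolds}\label{extoric}

Remove from $(\PP^1)^3$ the three disjoint curves
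$$Z_1=\PP^1\times\{0\}\times\{\infty\},\quad Z_2=\{\infty\}\times\PP^1\times\{0\},\quad Z_3=\{0\}\times\{\infty\}\times\PP^1.$$
The cones are $C_1=\{y\geq0\geq z\}$, $C_2=\{z\geq0\geq x\}$ and $C_3=\{x\geq0\geq y\}$. The spaces $\lin C_i$ are the coordinate axes, so $L_1=\RR^3$ and the phenomenon holds. If only one or two of the curves are removed, it fails. In particular, the sufficient condition of \cite{FS} is not necessary.

The iteration can take $\operatorname{rk}N$ steps. Let $C_1=\{y\geq|z|\}$, let $C_2$ be spanned by $(1,0,\pm1)$ and $(0,-1,0)$, and let $C_3$ be a narrow rational cone with $(-1,0,1)$ in its interior. The interiors of these cones are disjoint, and the complement of their union is the support of a fan. For this fan $L_1$ is the $x$-axis, $L_2=\{y=0\}$ and $L_3=\RR^3$.

\subsection{A disconnected stabilizer}\label{exdisc}

Let $G=GL(2)$ act diagonally on $\PP^2\times\PP^2$, where $\PP^2\supset\CC^2$. Let $X''$ be the blow-up of the point $(0,0)$. The strict transforms $Z'$ of $\{0\}\times\PP^2$ and $Z''$ of $\PP^2\times\{0\}$ are disjoint. They are exchanged by the involution $(x,y)\mapsto(y,x)$, which commutes with $G$. Let $X'$ be the quotient by this involution, let $Z$ be the image of $Z'$, and put $X=X'\setminus Z$.

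The variety $X'$ is normal and projective, $H^1(X',\OO)=0$, and $Z$ is connected. The open orbit consists of the unordered bases of $\CC^2$, so $H$ has order two. The quotient map is an isomorphism near $Z'$. So the coordinates of $x$ give nonconstant functions near $Z$, and $X$ does not admit the Hartogs phenomenon.

Nevertheless $\CC[Y_1]=\CC$. Indeed, an element of $\CC[Y_1]$ lifts to a rational function on $X''$ that is regular along $Z'$ and $Z''$. Fix a line in $\PP^2$ missing $0$. The lift is regular, hence constant, on $\{x\}\times\ell$ for all $x$ near $0$ and all lines $\ell$ near the fixed one. So it does not depend on $y$. By symmetry it does not depend on $x$.

Thus the connectedness assumption in Theorem \ref{thWeight} cannot be dropped, and $X$ is a counterexample to \cite[Theorem 1.2]{F1} as stated there. The proof in \cite{F1} extends $K$-finite functions to $\Omega$, whereas the coordinates of $x$ extend only to $\wO$. Corollary \ref{corone} is the corrected statement.

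\subsection{A unipotent group: proof of Theorem \ref{thUni}}

Let $G=\CC^3$ act on $\PP^3=\CC^3\cup\PP^2$ by translations. It fixes the plane at infinity pointwise. In this plane take the nodal cubic $Q=\{xyz=(x+y)^3\}$. Its smooth part is parametrized by
$$q(s)=(s:-s^2:(s-1)^3),\qquad s\in\CC^*,$$
and $q(1)$ is a flex. Under the resulting isomorphism $\operatorname{Pic}^0Q\cong\CC^*$, the bundle $\OO_Q(k)\otimes\OO_Q(-\sum m_jq(s_j))$ with $\sum m_j=3k$ corresponds to $\prod s_j^{m_j}$.

Let $t=(t_1,\dots,t_9)$ have coordinates that are algebraically independent over $\mathbb Q$. Let $X'_t$ be the blow-up of $\PP^3$ at the nine points $q(t_j)$. Let $S$ and $Z\subset S$ be the strict transforms of the plane and of $Q$. The action of $G$ lifts to $X'_t$ and preserves $Z$. So $X_t=X'_t\setminus Z$ is a smooth almost homogeneous $G$-variety with one end.

The surface $S$ is the plane blown up at nine points. Let $h$ be the class of a line and $e_1,\dots,e_9$ the exceptional classes. Then $Z\sim3h-\sum e_j$ and $Z^2=0$. The normal bundle of $Z$ in $S$ corresponds to $\tau=t_1\cdots t_9$. The conormal bundle of $S$ in $X'_t$ is $\LL=\sum e_j-h$.

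Remove from $X'_t$ the strict transforms of the nine lines joining $0\in\CC^3$ to the points $q(t_j)$. Projection from $0$ identifies the remaining open set with the total space of $\LL^{-1}$, with $S$ as zero section. To see this, let $(u,v)$ be local coordinates on the plane centred at $q(t_j)$, and let $w$ be the fibre coordinate. The remaining set is then covered by the charts $(u,v/u,w/u)$ and $(u/v,v,w/v)$.

Hence a holomorphic function near $Z$ in $X'_t$ has an expansion $\sum_{k\geq0}s_k$ along the fibres, where $s_k$ is a section of $\LL^k$ near $Z$ in $S$. Conversely, a nonzero section of $\LL^k$ near $Z$, with $k\geq1$, is a nonconstant function near $Z$ in $X'_t$.

\begin{lemma}\label{lemhold}
If $|\tau|\neq1$, then $X_t$ admits the Hartogs phenomenon.
\end{lemma}

\begin{proof}
We use Ueda's theorem \cite[Theorem 1]{Ueda}. It states that if a rational curve with one node in a smooth surface has normal bundle of degree zero with parameter $|\tau|\neq1$, then on a deleted neighbourhood of the curve there is a strictly plurisubharmonic function tending to $+\infty$ along it. So $S\setminus Z$ is strongly pseudoconvex.

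A compact curve in $S\setminus Z$, of class $kh-\sum m_je_j$, would satisfy $\sum m_j=3k$ and $\prod t_j^{m_j}=1$. By the independence of the $t_j$ its class would be zero, which is impossible. So $S\setminus Z$ is a Stein surface, and $H^1_c(S\setminus Z,\LL^k)=0$ \cite{Serre}. The exact sequence
$$H^0(S,\LL^k)\to\varinjlim_{U\supset Z}H^0(U,\LL^k)\to H^1_c(S\setminus Z,\LL^k)$$
shows that every germ of a section along $Z$ extends to $S$. As $h$ is nef and $\LL\cdot h=-1$, we get $s_k=0$ for $k\geq1$, while $s_0$ is constant. Now apply Proposition \ref{propnbhd}.
\end{proof}

\begin{lemma}\label{lemfail}
Let $\tau=e^{2\pi\sqrt{-1}\theta}$ with $\theta$ real and Diophantine, that is, $|k\theta-m|\geq ck^{-\kappa}$ for some $c,\kappa>0$ and all integers $k\geq1$ and $m$. Then $X_t$ does not admit the Hartogs phenomenon.
\end{lemma}

\begin{proof}
We use Koike's theorem (\cite[Theorem 1.4 and Proposition 2.5]{Ko1}; see also \cite[Section 2]{Ko2}). It states that under this condition $Z$ has, on a neighbourhood $V\subset S$, local defining functions $w_\mu$ whose ratios are constants of modulus one. Thus $\OO(Z)|_V$ has a flat Hermitian metric, and $\rho=|w_\mu|^2$ is a well-defined plurisubharmonic function on $V$. For small $\varepsilon$, the component $U$ of $\{\rho<\varepsilon\}$ containing $Z$ is relatively compact in $V$. It has the plurisubharmonic exhaustion $-\log(\varepsilon-\rho)$.

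The class $\LL+2Z=2h+Z=5h-\sum e_j$ is ample by Nakai's criterion. Indeed, its square is $16$, it has degree $1$ on each $e_j$, and it is positive on all other curves because $Z$ is nef. As $\OO(Z)|_V$ is flat, $\LL|_V$ has a metric of positive curvature.

We apply the $L^2$ existence theorem for $\bar\partial$ on the weakly pseudoconvex K\"ahler manifold $U$ \cite[Chapter VIII, Section 6]{Dem}, with a weight that has a logarithmic pole at one point. For large $k$ it gives a holomorphic section of $\LL^k$ on $U$ that does not vanish at this point. Now apply Proposition \ref{propnbhd}.
\end{proof}

Fix algebraically independent $t_1,\dots,t_8$. Only countably many numbers are algebraic over $\mathbb Q(t_1,\dots,t_8)$, while uncountably many $\theta$ are Diophantine. So we can complete $t_1,\dots,t_8$ to a tuple $t$ as in Lemma \ref{lemhold} and to a tuple $t'$ as in Lemma \ref{lemfail}, each with algebraically independent coordinates. Some automorphism $\sigma$ of $\CC$ sends $t$ to $t'$. The action, the cubic and its parametrization are defined over $\mathbb Q$, so $X_t^\sigma\cong X_{t'}$ equivariantly. This proves Theorem \ref{thUni}.\qed

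\end{document}
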